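# A deformation argument for $L^2$ supercritical problems without global conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We look for radial solutions of $-\Delta u+\lambda u=g(u)$ in $\mathbb R^N$ with prescribed mass. The nonlinearity is continuous and odd, and is subject only to limit conditions: it is $L^2$ supercritical at $0$ and at $\infty$, and Sobolev subcritical. For $N=2,3$ we prove that for every mass and every $k\ge0$ there is a solution with exactly $k$ nodes. For $N\ge4$ the same holds under a Liouville property of $-\Delta u=g(u)$, which cannot be omitted when $N\ge5$. No Ambrosetti–Rabinowitz condition, monotonicity or power-like behavior of $g$ is needed. The proof uses a deformation which creates no nodes and during which an obstacle is slowly raised.

## 1. Introduction

This paper concerns standing waves $e^{i\lambda t}u(x)$ of nonlinear Schrödinger equations with a given mass $m>0$, that is, solutions $(\lambda,u)\in\mathbb R\times H^1(\mathbb R^N)$ of

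$$-\Delta u+\lambda u=g(u)\quad\text{in }\mathbb R^N,\qquad \int_{\mathbb R^N}u^2=m. \tag{1.1}$$

They are the critical points, on the sphere $\int u^2=m$, of

$$I(u)=\frac12\int_{\mathbb R^N}|\nabla u|^2-\int_{\mathbb R^N}G(u),\qquad G(s)=\int_0^sg .$$

We consider the $L^2$ supercritical case, where $I$ is unbounded from below on this sphere. Let $2^*=\frac{2N}{N-2}$ if $N\ge3$ and $2^*=\infty$ if $N=2$. The basic result is due to Jeanjean [J1] and to Bartsch and de Valeriola [BdV]. Ikoma and Tanaka [IT] derived it from a deformation lemma under a Palais–Smale–Pohozaev condition.

**Theorem 1.1** ([J1, BdV, IT]). *Let $N\ge2$, let $g$ be continuous, and suppose that for some $2+\frac4N<p_1\le p_2<2^*$*

$$0<p_1G(s)\le g(s)s\le p_2G(s)\quad\text{for all }s\neq0. \tag{1.2}$$

*Then (1.1) has a solution. If $g$ is odd, it has infinitely many.*

The natural description of this case consists of the following limit conditions, all implied by (1.2).

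- **(g1)** $g\in C(\mathbb R,\mathbb R)$ and $g(s)/|s|^{1+4/N}\to0$ as $s\to0$.
- **(g2)** $G(s)/|s|^{2+4/N}\to\infty$ as $|s|\to\infty$.
- **(g3)** As $|s|\to\infty$, $g(s)/|s|^{2^*-1}\to0$ if $N\ge3$, and $g(s)e^{-\nu s^2}\to0$ for all $\nu>0$ if $N=2$.

Jeanjean and Lu [JL] obtained ground states and, for odd $g$, infinitely many radial solutions under (g1)–(g3) and two global conditions. The first is that $(g(s)s-2G(s))/|s|^{2+4/N}$ increases strictly with $|s|$ on each half-line. The second, for $N\ge3$, is

$$g(s)s<2^*G(s)\quad\text{for }s\ne0. \tag{1.3}$$

Bieganowski and Mederski [BM] found ground states under a related structural condition.

Two later works give a positive solution when $g$ behaves like a power both at $0$ and at $\infty$. Jeanjean, Zhang and Zhong [JZZ] treat positive $C^1$ nonlinearities under a Liouville hypothesis. Cingolani, Gallo and Tanaka [CGT] treat continuous, possibly sign-changing ones, with no global condition when $N=2,3$. For nodal normalized solutions in bounded domains with power nonlinearities, see [DDGS, So].

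We show that all these structural assumptions can be dropped. What remains is a condition which excludes $\lambda=0$. A *node* of a radial function $u(r)$ is a zero with $r>0$.

- **(g4)** The equation $-\Delta u=g(u)$ has no non-zero solution in $H^1_r(\mathbb R^N)$ with finitely many nodes.

**Theorem 1.2.** *Let $N\ge2$ and let $g$ be odd and satisfy (g1)–(g3). If $N\ge4$, assume also (g4). Then for every $m>0$ and every integer $k\ge0$, problem (1.1) has a radial solution with $\lambda>0$ and exactly $k$ nodes.*

Condition (g4) is automatic for $N=2,3$. It holds under (1.3), and also when $N=4$ and $g\ge0$ on some interval $(0,\delta)$; see Proposition 3.2. For $N\ge5$ the theorem is false without it; see Proposition 3.3.

Applied to the odd extension of $g|_{[0,\infty)}$, the case $k=0$ gives a positive solution with no symmetry assumption on $g$. Thus Theorem 1.2 contains Theorem 1.1, and it removes the monotonicity condition from the existence and multiplicity of radial solutions in [JL] for $N\ge 2$. To our knowledge, even the case $k=0$ is new under these assumptions.

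Theorem 1.2 follows from a more precise alternative. Set

$$h^*(s)=\sup_{0<t\le s}\frac{2G(t)}{t^2},\qquad \theta=\liminf_{s\to\infty}\frac{g(s)}{s\,h^*(s)}.$$

**Theorem 1.3.** *Let $N\ge2$, $m>0$, and let $g$ be odd and satisfy (g1)–(g3).*

*(i) If $\theta<1$, then for each $k\ge0$ problem (1.1) has a sequence of radial solutions with exactly $k$ nodes, along which $\lambda\to\infty$ and $I\to-\infty$.*

*(ii) If $\theta\ge1$, then for each $k\ge0$ there are $\lambda_k\ge0$ and a solution $u_k\in H^1_r(\mathbb R^N)$ of $-\Delta u+\lambda_ku=g(u)$ with exactly $k$ nodes, such that $\int u_k^2\le m$, with equality if $\lambda_k>0$. Moreover $I(u_k)>0$, and $I(u_k)\to\infty$ as $k\to\infty$.*

**Remark 1.4.** (a) In case (i) there is no solution of least energy. This happens for $G(s)=|s|^pe^{\varphi(\log|s|)}$, where $2+\frac4N<p<2^*$ and $\varphi$ is smooth and periodic with $\min\varphi'<2-p$ and $\max\varphi'<2^*-p$. This example satisfies (g1)–(g3) and (1.3). So the monotonicity condition of [JL] cannot simply be omitted from the existence of *ground states*.

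(b) Without (g4), problem (1.1) still has infinitely many solutions for every $m$ if $\limsup_{s\to\infty}g(s)s/G(s)<2^*$; see Section 3.2. For $N\ge4$ we do not know whether this last condition is needed. Nor do we know whether oddness is needed for $k\ge1$.

Here is a heuristic account of the proof. Under (g1)–(g3) no bound for $\lambda$ in terms of the mass and the energy is available. The danger is a solution made of a wide plateau, which carries the mass and has energy close to $-\lambda m/2$, and a sharp peak which compensates this energy. We do not try to rule out such solutions.

If $\theta<1$, plateaus are stable enough to produce solutions directly. If $\theta\ge1$, we put an obstacle $|u|\le a$ outside a ball. For a large set of heights $a$, a solution with $k$ nodes either misses the obstacle or presses on it over a whole annulus. We raise $a$ slowly during the deformation, and the second possibility then releases more energy than is available.

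Several ingredients have well-known ancestors. Conti, Merizzi and Terracini [CMT] used the heat flow to prescribe the number of nodes, and our deformation is a discrete form of that flow. Raising the obstacle is a variant of the monotonicity trick [Str, J2]. Penalization outside a ball goes back to del Pino and Felmer [dPF]. For penalized and relaxed mass constraints, see [BES] and [BM].

Section 2 proves Theorem 1.3 from two propositions. The one on radial solutions near the obstacle is proved in Section 3, together with the Liouville type results and Theorem 1.2. The deformation result is proved in Section 4.

## 2. Existence of normalized solutions

In this section $g$ is odd and satisfies (g1)–(g3), and $m>0$ is fixed. We write $\|\cdot\|_p$ for the $L^p$ norm and $B_r$ for the ball of radius $r$ centered at $0$. Functions on a ball are extended by zero.

### 2.1. Preliminaries

For $s>0$ let $q(s)=g(s)/s$, and let $q(0)=0$. Then

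$$g(s)=q(|s|)s,\qquad h(s):=\frac{2G(s)}{s^2}=2\int_0^1q(ts)t\,dt,\qquad h^*(s)=\max_{[0,s]}h_+,\qquad q=h+\frac s2h'.$$

When $q$ is replaced by $q_n$ or $\tilde q$, the same formulas define $g_n,G_n,h_n,h_n^*$ or $\tilde g,\tilde G,\tilde h,\tilde h^*$. By (g2), $h$ is bounded from below and $h(s)s^{-4/N}\to\infty$ as $s\to\infty$.

Radial $H^1$ solutions of $-\Delta u+\lambda u=g(u)$ are classical and satisfy the Pohozaev identity (see [BL])

$$I(u)+\frac\lambda2\|u\|_2^2=\frac1N\|\nabla u\|_2^2. \tag{2.1}$$

For a radial solution we set

$$F(s)=G(s)-\frac\lambda2s^2,\qquad E(r)=\frac12u'(r)^2+F(u(r)),\qquad\text{so that}\quad E'=-\frac{N-1}ru'^2. \tag{2.2}$$

Every radial solution considered below also solves a linear equation $-\Delta u=c(r)u$ with bounded $c$. So, unless it vanishes identically, $u(0)\ne0$ and all its zeros are simple.

Let $\bar q(s)=\max_{[0,s]}|q|$ and $Q(s)=\bar q(|s|)s^2$. The function $\bar q(|s|)s$ again satisfies (g1) and (g3). The compactness lemma of Strauss [St, BL] therefore gives the following, with the Trudinger–Moser inequality [C] when $N=2$. If $u_n\rightharpoonup u$ in $H^1_r(\mathbb R^N)$, and $\varphi_n$ are continuous functions with $|\varphi_n|\le Q$ and $\varphi_n\to\varphi$ locally uniformly, then

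$$\int\varphi_n(u_n)\to\int\varphi(u). \tag{2.3}$$

Let $Z_j$ be the set of radial $L^2$ functions with at most $j$ sign changes. This means that there are $0=r_0\le r_1\le\dots\le r_{j+1}=\infty$ and $\sigma\in\{\pm1\}$ with $\sigma(-1)^iu\ge0$ a.e. in $(r_i,r_{i+1})$. We put $Z_{-1}=\{0\}$. These sets are closed in $L^2$. We also define

$$Y_k=\Big\{u\in H^1_r(\mathbb R^N);\ \int u\,|x|^{2j}e^{-|x|^2}=0\ \text{ for }0\le j<k\Big\}.$$

**Lemma 2.1.** *(i) $Y_k\cap Z_{k-1}=\{0\}$.*

*(ii) There are $0<\rho_0\le\rho_1\le\cdots$ with $\rho_k\to\infty$ such that*

$$\int Q(u)\le\frac12\|\nabla u\|_2^2\quad\text{if }u\in Y_k,\ \ \|u\|_2^2\le m+2,\ \ \|\nabla u\|_2\le\rho_k.$$

*Proof.* (i) For $k\ge1$ and $u\in Z_{k-1}$ there is a polynomial $p\ne0$ of degree at most $k-1$ with $p(|x|^2)u\ge0$. If also $u\in Y_k$, then $\int p(|x|^2)ue^{-|x|^2}=0$, so $u=0$.

(ii) For each $\delta>0$ we have $Q(s)\le\delta|s|^{2+4/N}+C_\delta|s|^{2^*}$ if $N\ge3$. If $N=2$, we have $Q(s)\le\delta s^4+C_\delta s^4(e^{\nu s^2}-1)$ for a fixed small $\nu$. The Gagliardo–Nirenberg and Trudinger–Moser inequalities give

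$$\int Q(u)\le\big(C\delta+C_\delta'\|\nabla u\|_2^{\sigma}\big)\|\nabla u\|_2^2$$

for some $\sigma>0$, whenever $\|u\|_2^2\le m+2$ and $\|\nabla u\|_2\le1$. This yields $\rho_0$.

Next, $\bigcap_kY_k=\{0\}$. Indeed, for $u$ in this intersection the Fourier transform of $ue^{-|x|^2}$ is radial and analytic, and its Taylor series vanishes. So a bounded sequence $u_k\in Y_k$ tends weakly to $0$, and $\int Q(u_k)\to0$ by (2.3). Hence, for any given $\rho$, the inequality also holds in the range $\rho_0\le\|\nabla u\|_2\le\rho$ once $k$ is large. ∎

For $n\in\mathbb N$ we fix a Lipschitz function $q_n$ on $[0,\infty)$ with

$$q-\tfrac1n\le q_n\le q\ \text{ on }[0,n],\qquad q_n=q_n(n)\ \text{ on }[n,\infty).$$

Then $h-\frac1n\le h_n\le h$ on $[0,n]$. For $s\ge n$ the value $h_n(s)$ lies between $h_n(n)$ and $q_n(n)$. Also $g_n(s)s\le Q(s)$ and $2G_n(s)\le Q(s)$. Let $I_n$ denote $I$ with $G$ replaced by $G_n$.

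**Lemma 2.2.** *Let $u_n\in H^1_0(B_n)$ be radial solutions of $-\Delta u_n+\lambda_nu_n=g_n(u_n)$ in $B_n$ with exactly $k$ nodes in $(0,n)$. Suppose that $\lambda_n\ge0$, that $\|u_n\|_2^2\le m+1$, and that $\lambda_n$ and $\|\nabla u_n\|_2$ are bounded. Then along a subsequence $\lambda_n\to\lambda$ and $u_n\rightharpoonup u$ in $H^1$, where $u$ solves $-\Delta u+\lambda u=g(u)$ in $\mathbb R^N$ and has exactly $k$ nodes. Moreover $I_n(u_n)\to I(u)$, and $\|u_n\|_2\to\|u\|_2$ if $\lambda>0$.*

*Proof.* The function $g_n(s)$ differs from $q(\min\{|s|,n\})s$ by at most $|s|/n$. So the weak limit solves the equation, and by (2.3)

$$\int g_n(u_n)u_n\to\int g(u)u,\qquad \int G_n(u_n)\to\int G(u).$$

Testing the equations with $u_n$ and $u$, we get

$$\|\nabla u_n\|_2^2+\lambda_n\|u_n\|_2^2\to\|\nabla u\|_2^2+\lambda\|u\|_2^2.$$

By weak lower semicontinuity the two terms converge separately. This proves the last two assertions.

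Let $v_n^0,\dots,v_n^k$ be the restrictions of $u_n$ to its nodal domains, in their natural order. Testing the equation gives $\|\nabla v^i_n\|_2^2\le\int Q(v^i_n)$. By Lemma 2.1 we must have $\|\nabla v_n^i\|_2>\rho_0$, so $\int Q(v_n^i)>\rho_0^2$. By (2.3) the weak limits $v^i$ are non-zero. Their supports are ordered, their signs alternate, and their sum is $u$. So $u$ has exactly $k$ nodes. ∎

### 2.2. Penalized functionals

We call a function on $[0,\infty)$ *admissible* if it is Lipschitz and constant near $\infty$. Let $\tilde q$ and $\ell\ge0$ be admissible, and let $K\ge0$, $0<r_*<L$ and $0<\alpha<\beta$. On $X=H^1_{0,r}(B_L)$ we define, for $a\in[\alpha,\beta]$,

$$J_a(u)=\frac12\|\nabla u\|_2^2-\int\tilde G(u)+\Psi(\|u\|_2^2)+\frac K2\int_{|x|>r_*}(|u|-a)_+^2,\qquad\Psi(\mu)=\frac12\int_0^\mu\ell .$$

A critical point of $J_a$ solves

$$-\Delta u+\lambda u=\tilde g(u)-K\,\mathbf 1_{\{|x|>r_*\}}(|u|-a)_+\operatorname{sgn}u\quad\text{in }B_L \tag{2.4}$$

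with $\lambda=\ell(\|u\|_2^2)$. Its nodes are counted in $(0,L)$. The force exerted on the obstacle is

$$P_a(u)=-\partial_aJ_a(u)=K\int_{|x|>r_*}(|u|-a)_+\ge0.$$

Our deformation result, proved in Section 4, is the following.

**Proposition 2.3.** *Let $k\ge0$ and $c_-\le c_+$, with $0\notin[c_-,c_+]$. Assume:*

- *(D1) Every sequence $(a_j,u_j)\in[\alpha,\beta]\times(X\cap Z_k)$ with $J_{a_j}(u_j)\le c_+$ and $J'_{a_j}(u_j)\to0$ is bounded.*
- *(D2) There is a set $D\subset X\cap Z_k$, on which $J_\alpha\le c_+$, with the following property. For every odd continuous map $\eta:X\to X$ with $J_\beta\circ\eta\le J_\alpha$, some $v\in D$ satisfies $\eta(v)\in Y_k$ and $J_\beta(\eta(v))\ge c_-$.*

*Then there is a measurable function $\phi\ge0$ with $\int_\alpha^\beta\phi\le c_+-c_-$ such that, for a.e. $a\in[\alpha,\beta]$, the functional $J_a$ has a critical point $u$ with exactly $k$ nodes and*

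$$c_-\le J_a(u)\le c_+,\qquad P_a(u)\le\phi(a).$$

The next result, proved in Section 3.1, says when the obstacle is not touched. Put $C_0=11^{N/4}$.

**Proposition 2.4.** *There are $R>1$ and $\epsilon\in(0,\frac1{11})$, depending only on $N$ and $k$, with the following property. Let $\tilde q$ be admissible, let $\alpha,\kappa>0$, and suppose that*

$$\tilde h^*(\alpha)\le\kappa,\qquad\tilde h^*(C_0\alpha)\ge10\kappa,\qquad\tilde q\ge(1-\epsilon)\tilde h^*-\epsilon\kappa\ \text{ on }[0,\infty). \tag{2.5}$$

*Let $\beta\in(\alpha,C_0\alpha)$ be the first point where $\tilde h=3\kappa$, and let $r_*=R/\sqrt\kappa$ and $L>4r_*$. Then the following hold for all large $K$.*

*(i) $\tilde h(s)-K(1-a/s)_+^2\le4\kappa$ for all $s>0$ and $a\in[\alpha,\beta]$.*

*(ii) A non-zero radial solution of $-\Delta v=\nu v$ in $B_{r_*}$, with a constant $\nu\ge3\kappa$, has more than $k$ nodes.*

*(iii) There is a closed set $A\subset[\alpha,\beta]$ with $\int_A\tilde h'\ge\kappa$ and the following property. Let $a\in A$ and $\lambda\in[0,6\kappa]$, and let $u\in X\setminus\{0\}$ solve (2.4) and have at most $k$ nodes. If*

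$$P_a(u)<\alpha^2\kappa^{-N/2}\,\tilde h'(a),$$

*then $|u|<a$ on $[r_*,L]$ and $\frac12u'(r_*)^2+\tilde G(u(r_*))-\frac\lambda2u(r_*)^2\le\alpha^2\kappa$.*

### 2.3. Solutions with negative energy: Proof of (i) of Theorem 1.3

Since $\theta<1$, there are $\delta\in(0,\frac14)$ and arbitrarily large $b$ with

$$q(b)\le(1-4\delta)\kappa,\qquad\text{where }\kappa=h^*(b).$$

Choose $s_0\le b$ with $h(s_0)=\kappa$. Both $\kappa$ and $s_0$ tend to $\infty$ with $b$. Put $\lambda_*=(1-2\delta)\kappa$ and $\Lambda=\bar q(b)+1$. For large $n$ we take

$$L=n,\quad K=0,\quad\tilde q(s)=q_n(\min\{s,b\}),\quad\ell(t)=\lambda_*+(\Lambda-\lambda_*)\min\{1,n(t-m)_+\}.$$

The functional $J=J_a$ does not depend on $a$, and

$$J(u)\ge\frac12\|\nabla u\|_2^2+\frac12\|u\|_2^2-\frac\Lambda2(m+1). \tag{2.6}$$

So (D1) holds. We put $c_-=-\frac\Lambda2(m+1)$.

*Step 1: (D2) holds with $c_+=-\delta\kappa m/4$, if $b$ is large.*

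Define $\rho$ by $s_0^2|B_\rho|=m$. Then $\rho^2\kappa$ is a fixed multiple of $h(s_0)s_0^{-4/N}$, so $\rho\sqrt\kappa\to\infty$ as $b\to\infty$.

We use the parametrization of Hobby and Rice [HR]. For $\xi=(\xi_0,\dots,\xi_k)$ in the unit sphere $S^k$, let $r_0=0$ and $r_{i+1}=r_i+\rho\xi_i^2$. Set

$$v_\xi(r)=s_0\,(\operatorname{sgn}\xi_i)\min\{1,\sqrt\kappa\,(r-r_i),\sqrt\kappa\,(r_{i+1}-r)\}\quad\text{on }[r_i,r_{i+1}],$$

and $v_\xi=0$ for $r\ge\rho$. The map $\xi\mapsto v_\xi\in X\cap Z_k$ is odd and continuous, and $\|v_\xi\|_2^2\le m$. Hence

$$J(v_\xi)=\frac12\int_{B_\rho}|\nabla v_\xi|^2+\big(\lambda_*-h_n(|v_\xi|)\big)v_\xi^2 .$$

Where $|v_\xi|=s_0$, the integrand is at most $-\delta\kappa s_0^2$. Elsewhere it is at most $3\kappa s_0^2$, because $h_n\ge-\kappa$ on $[0,b]$ for large $b$. The second region occupies a fraction at most $2N(k+1)/(\rho\sqrt\kappa)$ of $B_\rho$. So $J(v_\xi)\le c_+$ for large $b$.

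Take $D=\{v_\xi;\ \xi\in S^k\}$. The space $Y_k$ is defined by $k$ linear equations. So for any odd continuous $\eta$, the Borsuk–Ulam theorem gives $\xi$ with $\eta(v_\xi)\in Y_k$. Together with (2.6) this proves (D2).

*Step 2: Conclusion.*

Proposition 2.3 gives a critical point $u_n$ with exactly $k$ nodes and $J(u_n)\le c_+$. Let $\lambda_n=\ell(\|u_n\|_2^2)$.

Testing the equation with $u_n$ gives $\lambda_n\le\bar q(b)<\Lambda$, so $\|u_n\|_2^2<m+\frac1n$. On $[b,\infty)$ we have $\tilde q\le q(b)<\lambda_n$. So testing with $(|u_n|-b)_+\operatorname{sgn}u_n$ gives $|u_n|\le b$. Thus $u_n$ solves the equation with $g_n$.

By (2.6), Lemma 2.2 applies. The limit $(\lambda,u)$ has exactly $k$ nodes and satisfies $\lambda\ge\lambda_*$ and

$$\|u\|_2^2=\lim\|u_n\|_2^2\le m,\qquad I(u)+\frac{\lambda_*}2\|u\|_2^2\le c_+<0.$$

By (2.1) we cannot have $\lambda=\lambda_*$. Hence $\|u_n\|_2^2>m$ for large $n$, and $\|u\|_2^2=m$. Finally, $\lambda\ge\lambda_*\to\infty$ and $I(u)\le c_+\to-\infty$ as $b\to\infty$. ∎

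### 2.4. Solutions with positive energy: Proof of (ii) of Theorem 1.3

Fix $k$, and let $R$ and $\epsilon$ be given by Proposition 2.4.

*Step 1: Choice of the parameters.*

Take the span of $k+1$ non-zero smooth radial functions supported in disjoint annuli. It is contained in $Z_k$. By (g2), for every $M$ we have $G(s)\ge M|s|^{2+4/N}-C_Ms^2$. So $I(t^{N/2}v(t\,\cdot))\to-\infty$ as $t\to\infty$, uniformly for $v$ in this span with $\|v\|_2^2=m$.

After a dilation we thus have a $(k+1)$-dimensional space $V\subset Z_k\cap C_c^\infty$ such that $I<-1$ on the boundary of

$$D=\{v\in V;\ \|v\|_2^2\le m\}.$$

Put $c_-=\rho_k^2/4$ and $c_+=c_-+\max_DI+1$.

There are arbitrarily large $\alpha$ with $h^*(C_0\alpha)\ge11h^*(\alpha)$. Otherwise iteration would give $h^*(s)=O(s^{4/N})$, contrary to (g2). For such $\alpha$ put $\kappa=h^*(\alpha)$ and $r_*=R/\sqrt\kappa$. By (g2) and (g3), as $\alpha\to\infty$,

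$$\kappa\to\infty,\qquad\alpha^2\kappa^{-N/2}\to0,\qquad\alpha^2\kappa^{1-N/2}\to\infty. \tag{2.7}$$

Since $\theta\ge1$, there is a constant $C_\epsilon$ with $q\ge(1-\epsilon)h^*-C_\epsilon$ on $[0,\infty)$. We fix $\alpha$ so large that

$$\alpha\ge\max_{v\in D}\|v\|_\infty,\quad\kappa\ge c_+,\quad\epsilon\kappa\ge C_\epsilon+1,\quad\alpha^2|B_{r_*}|\le1,\quad\alpha^2\kappa^{1-N/2}>c_+ .$$

One more largeness condition, also independent of $n$, appears in Step 5.

For large $n$ the function $\tilde q=q_n$ satisfies (2.5). The only point to check is the last inequality on $[n,\infty)$. There it follows from $q_n(n)\ge(1-\epsilon)h^*(n)-\epsilon\kappa$ and $h_n^*\le\max\{h^*(n),q_n(n)\}$.

We take $L=n$, take $\beta$ and $K$ as in Proposition 2.4, and set

$$\ell(t)=6\kappa\min\{1,n(t-m)_+\}.$$

Then $\Psi=0$ on $[0,m]$, and $3\kappa(\mu-m-1)\le\Psi(\mu)\le3\kappa\mu$.

*Step 2: (D1) and (D2) hold.*

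By Proposition 2.4 (i),

$$J_a(u)\ge\frac12\|\nabla u\|_2^2+\kappa\|u\|_2^2-3\kappa(m+1)-\frac12(\sup h_n)\int_{B_{r_*}}u^2 .$$

Suppose that a sequence as in (D1) is unbounded. Along a subsequence, $\sigma_j=\|u_j\|_{L^2(B_{r_*})}\to\infty$, while $u_j/\sigma_j$ is bounded in $X$. A weak limit $v$ of $u_j/\sigma_j$ lies in $Z_k$ and is non-zero in $B_{r_*}$. Since $g_n(s)-q_n(n)s$ is bounded,

$$-\Delta v=(q_n(n)-6\kappa)v\quad\text{in }B_{r_*}.$$

By (2.5), $q_n(n)\ge9\kappa$. This contradicts Proposition 2.4 (ii), so (D1) holds.

On $D$ we have $J_\alpha=I_n\le I+\frac m{2n}$. So for large $n$, $J_\alpha\le c_+$ on $D$ and $J_\alpha<0$ on $\partial D$. Let

$$O=\{u\in X;\ \|\nabla u\|_2<\rho_k,\ \|u\|_2^2<m+2\}.$$

By Lemma 2.1, $J_\beta(u)\ge\frac14\|\nabla u\|_2^2+\Psi(\|u\|_2^2)$ on $\overline O\cap Y_k$. Thus $J_\beta\ge0$ on $\overline O\cap Y_k$, and $J_\beta\ge c_-$ on $\partial O\cap Y_k$.

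Given $\eta$ as in (D2), let $W=\{v\in D;\ \eta(v)\in Y_k\}$. It suffices to show that $\eta(W)$ meets $\partial O$. Suppose it does not. Then $W_0=W\cap\eta^{-1}(O)$ and $W\setminus W_0$ are disjoint symmetric compact sets, and $0\in W_0$. Also $W_0\cap\partial D=\emptyset$, because $J_\beta\circ\eta<0$ on $\partial D$.

So $W_0$ has a symmetric open neighborhood $U$ in $V$ with $\overline U\subset D$ and $\partial U\cap W=\emptyset$. Since $\dim V=k+1$, this contradicts the Borsuk–Ulam theorem.

*Step 3: There is a critical point which misses the obstacle.*

Let $\phi$ be given by Proposition 2.3 and $A$ by Proposition 2.4. Then

$$\int_A\phi\le c_+<\alpha^2\kappa^{1-N/2}\le\alpha^2\kappa^{-N/2}\int_Ah_n'.$$

So $\phi(a)<\alpha^2\kappa^{-N/2}h_n'(a)$ on a subset of $A$ of positive measure. For a suitable $a$ in this subset we obtain a critical point $u=u_n$ of $J_a$ with exactly $k$ nodes, to which Proposition 2.4 (iii) applies.

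Write $\mu=\|u\|_2^2$ and $\lambda=\ell(\mu)$, and define $F$ and $E$ by (2.2) with $G_n$ in place of $G$. Then $-\Delta u+\lambda u=g_n(u)$ in $B_n$, and

$$|u|<a\le\beta\ \text{ on }[r_*,n],\qquad E(r_*)\le\alpha^2\kappa,\qquad c_-\le I_n(u)+\Psi(\mu)\le c_+. \tag{2.8}$$

*Step 4: A bound for the gradient.*

By (2.2), $(r^NE)'=r^{N-1}\big(u'^2-N(\frac12u'^2-F(u))\big)$. Hence

$$\frac1N\int_{B_{r_*}}|\nabla u|^2=\int_{B_{r_*}}\Big(\frac12|\nabla u|^2-F(u)\Big)+|B_{r_*}|E(r_*).$$

Outside $B_{r_*}$ we have $F(u)\le\frac32\kappa u^2$. Adding the exterior part and using (2.8), we get

$$\frac1N\|\nabla u\|_2^2\le I_n(u)+\frac\lambda2\mu+\frac32\kappa\mu+\kappa\le5\kappa(1+\mu). \tag{2.9}$$

Since $I_n(u)+\Psi(\mu)>0$, it follows that

$$\int G_n(u)\le\frac12\|\nabla u\|_2^2+3\kappa\mu\le6N\kappa(1+\mu). \tag{2.10}$$

*Step 5: $\lambda<6\kappa$.*

Suppose that $\lambda=6\kappa$. Then $\mu>m$. Below, $o(1)$ refers to $\alpha\to\infty$ and is uniform in large $n$.

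Since $E\ge E(n)\ge0$, on $[r_*,n]$ we have $u'^2\ge(6\kappa-h_n(|u|))u^2\ge3\kappa u^2$. So $u$ is monotone there, and $|u(r)|\le C_0\alpha e^{-\sqrt\kappa(r-r_*)}$. By (2.7), the mass outside $B_{r_*}$ is $o(1)$.

Define $b$ by $b^2|B_{r_*}|=m/4$. Then $b^{4/N}$ is a fixed multiple of $\kappa$. By (g2),

$$\omega:=\frac1{2\kappa}\Big(\inf_{s\ge b}h(s)-1\Big)\to\infty\quad\text{as }\alpha\to\infty.$$

By (2.5), $q_n(n)\ge\frac12h_n(n)$, and $h_n\ge-\kappa$ everywhere. In particular $h_n\ge\omega\kappa$ on $[b,\infty)$ when $n\ge b$. With (2.10) this gives

$$\omega\kappa\int_{\{|u|>b\}}u^2\le2\int G_n(u)+\kappa\mu\le13N\kappa(1+\mu).$$

Altogether $\mu\le\frac m4+o(1)(1+\mu)$. If $\alpha$ was chosen large enough, this contradicts $\mu>m$.

*Step 6: Conclusion.*

By Step 5, $\|u_n\|_2^2<m+\frac1n$, and so $\Psi(\|u_n\|_2^2)\to0$. By (2.9), Lemma 2.2 applies. Its limit $(\lambda_k,u_k)$ has exactly $k$ nodes and satisfies $\|u_k\|_2^2\le m$ and $I(u_k)\ge\rho_k^2/4$.

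If $\lambda_k>0$, then $\|u_n\|_2^2>m$ for large $n$ and the masses converge. Hence $\|u_k\|_2^2=m$. ∎

## 3. Radial ODE arguments

### 3.1. Solutions near the obstacle: Proof of Proposition 2.4

The change of unknown $u(x)\mapsto\alpha^{-1}u(x/\sqrt\kappa)$ reduces the statement to the case $\alpha=\kappa=1$, where $r_*=R$. In this subsection we drop the tildes, so $q$ is an admissible function with

$$h^*(1)\le1,\qquad h^*(C_0)\ge10,\qquad q\ge(1-\epsilon)h^*-\epsilon.$$

We take $R$ large in terms of $N$ and $k$, and set

$$\zeta=R^{-3/2},\qquad\epsilon=\frac{\zeta}{22C_0^2}.$$

Let $\gamma\in(\beta,C_0]$ be the first point where $h=10$. For $\lambda\in[0,6]$ we have

$$q\ge h-11\epsilon\ \text{ on }[0,\gamma],\qquad q-\lambda\ge3\ \text{ on }[\gamma,\infty),\qquad q-\lambda\ge-7,\ \ h-\lambda\ge-7\ \text{ on }[0,\infty). \tag{3.1}$$

If a radial function $u>0$ satisfies $-\Delta u\ge3u$ on an interval in $[R/4,\infty)$, then $w=r^{(N-1)/2}u$ satisfies $w''+w\le0$ there. Consequently,

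$$\text{such an interval has length at most }\pi. \tag{3.2}$$

For large $R$ this proves (ii).

Put $\delta_0=1/(8C_0)$. Since $h$ is bounded and Lipschitz, for large $K$

$$h(s)-K(1-a/s)^2\le h(a)+\delta_0\qquad\text{for }a\in[1,\beta],\ s\ge a. \tag{3.3}$$

Since $h\le3$ on $[0,\beta]$, this proves (i). For (iii) we first show that a solution with few nodes has little energy left at radius $R/2$.

**Lemma 3.1.** *Let $\lambda\in[0,6]$, and let $u$ be a radial solution of $-\Delta u+\lambda u=g(u)$ in $B_R$ with at most $k$ nodes. Then $E(R/2)\le\zeta$.*

*Proof.* Otherwise $E>\zeta$ on $[R/4,R/2]$. This interval contains an open interval $\mathcal I$ of length $d=R/(4k+4)$ on which, say, $u>0$. Let $\tau=\zeta/(14C_0)$ and $z=\log(1+u/\tau)$. Then

$$-\Delta z=\frac{u'^2+(q(u)-\lambda)u^2+\tau(q(u)-\lambda)u}{(u+\tau)^2}\quad\text{on }\mathcal I.$$

Where $u\le\gamma$, (3.1) shows that the numerator is at least $2E-11\epsilon C_0^2-7\tau C_0\ge\zeta$. Where $u\ge\gamma$, we have $-\Delta z\ge3u/(u+\tau)\ge1$. Hence

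$$z>0\quad\text{and}\quad-(r^{N-1}z')'\ge(C_0+1)^{-2}\zeta\,r^{N-1}\quad\text{on }\mathcal I.$$

Start at any point of the middle third of $\mathcal I$, and integrate twice over a distance $d/3$. Go to the right if $z'\le0$ at that point, and to the left otherwise. Since $r$ varies by at most a factor $2$, this gives $z\ge c\,\zeta d^2$ at the starting point, with $c=c(N)>0$.

Now $\zeta d^2=\sqrt R/(4k+4)^2$, whereas $\log(1+C_0/\tau)=O(\log R)$. So for large $R$ we have $u>C_0\ge\gamma$, and thus $-\Delta u\ge3u$, on the whole middle third. This contradicts (3.2). ∎

*Proof of (iii) of Proposition 2.4.* Let

$$A=\Big\{a\in[1,\beta];\ h(a)-h(s)\ge\frac{a-s}{C_0}\ \text{ for all }s\in[0,a]\Big\}.$$

The function $\psi(a)=\max_{0\le s\le a}(h(s)-s/C_0)$ is Lipschitz, and $\psi'=(h'-1/C_0)\mathbf 1_A$ a.e. on $[1,\beta]$. Since $\psi(1)\le1$ and $\psi(\beta)\ge2$, we get $\int_Ah'\ge1$. Note also that $h'\ge1/C_0$ on $A$.

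Let $a$, $\lambda$ and $u$ be as in (iii). For $|s|\le a$ we have $F(a)_+\ge\frac12(h(a)-\lambda)s^2$. So the definition of $A$ gives

$$F(a)_+-F(s)\ge\frac{s^2(a-|s|)}{2C_0}\qquad\text{for }|s|\le a. \tag{3.4}$$

Let

$$\mathcal E(r)=E(r)-\frac K2\mathbf 1_{\{r>R\}}(|u|-a)_+^2.$$

Then $\mathcal E'=-\frac{N-1}ru'^2$ for $r\ne R$. At $R$ the function $\mathcal E$ can only jump downward, and $\mathcal E(L)\ge0$. By Lemma 3.1,

$$0\le\mathcal E\le\zeta\ \text{ on }[R/2,L],\qquad\int_{R/2}^{4R}u'^2\,dr\le4R^{-1/2}. \tag{3.5}$$

In particular $E(R)\le1$. It remains to prove that $|u|<a$ on $[R,L]$.

*Step 1: $|u|\ne a$ on $[R,3R]$.*

Suppose that $u(r_0)=a$ for some $r_0\in[R,3R]$; the case $-a$ is symmetric. Then $\mathcal E(r_0)\ge F(a)_+$. If $u'(r_0)=0$, then $F(a)=\mathcal E(r_0)\ge0$. In that case $\lambda\le h(a)$, and

$$u''(r_0)=-a(q(a)-\lambda)\le-\tfrac12a^2h'(a)<0.$$

So in every case $u$ decreases strictly as $r$ leaves $r_0$ in at least one direction.

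Follow this direction as long as $u'\ne0$, $u>a/2$ and $|r-r_0|<R/2$. By (3.1) and (3.5), $u'^2\le2+7C_0^2$ there. Hence

$$|\mathcal E(r)-\mathcal E(r_0)|\le\frac{C(N)}R(a-u(r)).$$

With (3.4) we obtain, for large $R$,

$$u'^2=2(\mathcal E-F(u))\ge\Big(\frac{u^2}{C_0}-\frac{2C(N)}R\Big)(a-u)\ge\frac{a-u}{8C_0}.$$

So $u'$ does not vanish, and $u$ reaches $a/2$ within a distance $4C_0$. By the Cauchy–Schwarz inequality, $\int u'^2\,dr\ge1/(16C_0)$ over this stretch. This contradicts (3.5).

*Step 2: $|u|>a$ on $[R,3R]$ is impossible.*

Suppose that $u>a$ on $[R,3R]$. By (3.5) there is a point of this interval where $u'^2\le\delta_0$. At that point (3.3) gives

$$0\le2\mathcal E\le\delta_0+(h(a)+\delta_0-\lambda)u^2.$$

Since $u>1$, it follows that $\lambda\le h(a)+2\delta_0$. Write $f(s)=g(s)-\lambda s$. As $h'(a)\ge8\delta_0$,

$$f(a)=a\Big(h(a)-\lambda+\frac a2h'(a)\Big)\ge\frac14h'(a).$$

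Fix a smooth function $\chi$, compactly supported in $\{R<|x|<3R\}$, with $0\le\chi\le1$ and $\int\chi\ge8$. We may assume that $K\ge\operatorname{Lip}(g)+6+\|\Delta\chi\|_\infty$. In the annulus, $w=u-a$ satisfies

$$-\Delta w=f(u)-Kw\ge f(a)-(K+\operatorname{Lip}(g)+6)w.$$

Testing with $\chi$ gives

$$2h'(a)\le f(a)\int\chi\le2K\int_{R<|x|<3R}w\le2P_a(u).$$

This contradicts the assumption $P_a(u)<h'(a)$.

*Step 3: $|u|<a$ on $[R,L]$.*

By Steps 1 and 2, $|u|<a$ on $[R,3R]$. Suppose that there is a first point $r_1>3R$ where $|u|=a$, say $u(r_1)=a$. Since $\mathcal E(r_1)\ge F(a)_+$, (3.4) gives

$$u'(r)^2\ge\frac{u(r)^2(a-|u(r)|)}{C_0}+\frac2{r_1}\int_r^{r_1}u'^2>0\qquad\text{for }r\in[R,r_1).$$

So $u$ is increasing on $[R,r_1]$. By the first term, each of the sets $\{u\ge a/2\}$ and $\{u\le-a/2\}$ has length at most $4C_0$ in this interval.

At points where $|u|<a/2$ we therefore have $\int_r^{r_1}u'^2\ge1/(16C_0)$, and so $u'\ge(8C_0r_1)^{-1/2}$. Consequently

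$$\frac23r_1\le r_1-R\le8C_0+C_0\sqrt{8C_0r_1}.$$

This is false when $R$ is large. ∎

### 3.2. Liouville type argument: Proof of Theorem 1.2

We return to the original nonlinearity $g$, which is odd and satisfies (g1)–(g3). The comparison with a power of $r$ used below is the one in [BS] and [IT].

**Proposition 3.2.** *Condition (g4) holds in each of the following cases:*

*(a) $N=2,3$;*

*(b) $N=4$ and $g\ge0$ on some interval $(0,\delta)$;*

*(c) $N\ge3$ and (1.3) holds.*

*Proof.* Let $u\in H^1_r\setminus\{0\}$ solve $-\Delta u=g(u)$ and have finitely many nodes. If $N\ge3$, then (2.1) and the identity $\|\nabla u\|_2^2=\int g(u)u$ give

$$\int\big(2^*G(u)-g(u)u\big)=0. \tag{3.6}$$

This settles (c).

For (a) and (b) we may assume that $u>0$ for large $r$. Also $u\to0$ at infinity. We claim that $u$ is eventually non-increasing. Otherwise $u$ has a local minimum point $r_2$ after which it rises, and later returns to the value $u(r_2)$ at some point $r_3$. Then $E(r_3)\ge F(u(r_2))=E(r_2)$, which contradicts (2.2).

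Since $u\in L^2$, the claim gives $u=o(r^{-N/2})$. By (g1), $q(u)=o(r^{-2})$. Put $\nu=N(4-N)/4\ge0$. In both cases (a) and (b) we get

$$-\Delta u+\nu r^{-2}u\ge0\quad\text{for large }r.$$

The function $r^{-N/2}$ solves the corresponding equation. So the maximum principle gives $u\ge c\,r^{-N/2}$ for large $r$, with $c>0$. This contradicts $u\in L^2$. ∎

*End of the proof of Theorem 1.2.* If $\theta<1$, apply Theorem 1.3 (i). If $\theta\ge1$, apply Theorem 1.3 (ii). Condition (g4) holds by assumption or by Proposition 3.2, and it forces $\lambda_k>0$. ∎

*Proof of Remark 1.4 (b).* We may assume that $N\ge4$ and $\theta\ge1$. There are $p<2^*$ and $C$ such that $g(s)s\le pG(s)+Cs^2$ for all $s$. If $\lambda_k=0$, then (3.6) gives $(2^*-p)\int G(u_k)\le Cm$. So $I(u_k)=\frac{2^*}N\int G(u_k)$ is bounded independently of $k$. Since $I(u_k)\to\infty$, we have $\lambda_k>0$ for all large $k$. ∎

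### 3.3. The role of (g4)

**Proposition 3.3.** *Let $N\ge5$, $2+\frac4N<p<2^*$ and $g(s)=(|s|-1)_+^{p-1}\operatorname{sgn}s$. Then (g1)–(g3) hold, but (1.1) has no positive radial solution for large $m$.*

*Proof.* Let $(\lambda,u)$ be a positive radial solution. Then $\lambda\ge0$, since otherwise $u$ would oscillate at infinity. Since $E>0$, at any critical point of $u$ we have $q(u)\ge h(u)>\lambda$. So $u$ is decreasing, and $\lambda\le u(0)^{p-2}$.

Let $w=(u-1)_+$. Then (2.1) and the equation tested with $u$ give

$$0\le\lambda\|u\|_2^2=\int\Big(\Big(\frac Np-\frac{N-2}2\Big)w-\frac{N-2}2\Big)w^{p-1}.$$

Hence $u(0)\ge1+c$ for some $c=c(N,p)>0$.

Take any sequence $(\lambda_j,u_j)$ of such solutions. Put $t_j=1/u_j(0)$ and $v_j(r)=t_ju_j(t_j^{p/2-1}r)$. Then $\|u_j\|_2\le\|v_j\|_2$, $v_j(0)=1$, and

$$-\Delta v_j+\nu_jv_j=(v_j-t_j)_+^{p-1},\qquad\nu_j\in[0,1].$$

Along a subsequence $\nu_j\to\nu$, $t_j\to t<1$, and $v_j\to v$ in $C^1_{\rm loc}$. The limit $v$ is non-negative and non-increasing.

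If $\nu>0$, the value $v_\infty=\lim_{r\to\infty}v$ satisfies

$$\nu v_\infty=(v_\infty-t)_+^{p-1}\qquad\text{and}\qquad\frac1p(v_\infty-t)_+^p\ge\frac\nu2v_\infty^2,$$

the second relation coming from $E\ge0$. These force $v_\infty=0$.

If $\nu=0$, then $v-t$ cannot stay positive, because $-\Delta w=w^{p-1}$ has no positive solution in $\mathbb R^N$ [GS]. As $v'<0$, we get $v<t$ for large $r$.

In both cases there is $r_1$ such that $v_j$ is subharmonic on $[r_1,\infty)$ for large $j$. Then $v_j\le(r_1/r)^{N-2}$ there. Since $N\ge5$, the norms $\|v_j\|_2$ are bounded. So the masses of all positive radial solutions are bounded. ∎

## 4. Deformation argument

We now prove Proposition 2.3, in the setting of Section 2.2. Write

$$J_a(u)=\frac12\|\nabla u\|_2^2-\Phi_a(u).$$

The gradient of $\Phi_a$ in $L^2(B_L)$ is

$$\mathcal N_a(u)=\tilde g(u)-\ell(\|u\|_2^2)u-K\,\mathbf 1_{\{|x|>r_*\}}(|u|-a)_+\operatorname{sgn}u.$$

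Since $\tilde q$ and $\ell$ are admissible, there is a constant $M_0$ with two properties: $\mathcal N_a$ is $M_0$-Lipschitz on $L^2$, and $|\mathcal N_a(u)|\le M_0|u|$ pointwise. Put $M=M_0+1$ and define, with the Dirichlet condition on $\partial B_L$,

$$\Theta_au=(M-\Delta)^{-1}\big(Mu+\mathcal N_a(u)\big).$$

This map is odd, and it is continuous in $(a,u)\in[\alpha,\beta]\times X$. We write $\|\cdot\|$ for the $H^1$ norm.

**Lemma 4.1.** *(i) $J_a'(u)=(M-\Delta)(u-\Theta_au)$.*

*(ii) $J_a(\Theta_au)\le J_a(u)-\frac12\|\Theta_au-u\|^2$.*

*(iii) $\Theta_a(X\cap Z_j)\subset Z_j$ for every $j\ge-1$.*

*Proof.* Assertion (i) is immediate from the definition.

(ii) Let $v=\Theta_au$, so that $-\Delta v+M(v-u)=\mathcal N_a(u)$. Test this with $v-u$, and use

$$\Phi_a(v)-\Phi_a(u)\ge\int\mathcal N_a(u)(v-u)-\frac{M_0}2\|v-u\|_2^2.$$

We get

$$J_a(v)-J_a(u)\le-\frac12\|\nabla(v-u)\|_2^2-\Big(M-\frac{M_0}2\Big)\|v-u\|_2^2.$$

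(iii) The function $w=Mu+\mathcal N_a(u)$ has the same sign as $u$ at almost every point. If $v\notin Z_j$, then $v$ has $j+2$ nodal domains $\Omega_0,\dots,\Omega_{j+1}$, ordered by radius, with alternating signs. Testing $(M-\Delta)v=w$ with $v\mathbf 1_{\Omega_i}$ gives $\int_{\Omega_i}wv>0$. So $u$ has the strict sign of $v$ on a subset of positive measure of each $\Omega_i$. Hence $u\notin Z_j$. ∎

*Proof of Proposition 2.3.*

*Step 1: Trajectories with a slowly rising obstacle.*

For $T\in\mathbb N$ let $a_i=\alpha+i(\beta-\alpha)/T$. Given $u_0\in X$, define

$$u_{i+1}=\Theta_{a_i}u_i\qquad(0\le i<T).$$

By Lemma 4.1 (ii) and the definition of $P_a$,

$$J_{a_{i+1}}(u_{i+1})\le J_{a_i}(u_i)-\frac12\|u_{i+1}-u_i\|^2-\int_{a_i}^{a_{i+1}}P_a(u_{i+1})\,da. \tag{4.1}$$

So the map $\eta:u_0\mapsto u_T$ is odd and continuous, and $J_\beta\circ\eta\le J_\alpha$. By (D2) we can choose $u_0\in D$ with $u_T\in Y_k$ and $J_\beta(u_T)\ge c_-$.

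Denote this trajectory by $(u_i^T)$. Then $c_-\le J_{a_i}(u_i^T)\le c_+$ for all $i$. In particular $u^T_T\ne0$, so $u_T^T\notin Z_{k-1}$ by Lemma 2.1 (i). Lemma 4.1 (iii) now gives

$$u_i^T\in Z_k\setminus Z_{k-1}\qquad\text{for }0\le i\le T. \tag{4.2}$$

*Step 2: Critical points for almost every $a$.*

For $a\in[a_i,a_{i+1})$ put

$$d_T(a)=\|u_{i+1}^T-u_i^T\|^2,\qquad\phi_T(a)=P_a(u_{i+1}^T).$$

Summing (4.1), we obtain

$$\int_\alpha^\beta d_T\le\frac{2(\beta-\alpha)(c_+-c_-)}T,\qquad\int_\alpha^\beta\phi_T\le c_+-c_-.$$

Along a subsequence $d_T\to0$ a.e. Let $\phi=\liminf\phi_T$ along this subsequence. By Fatou's lemma, $\int_\alpha^\beta\phi\le c_+-c_-$.

Fix $a<\beta$ with $d_T(a)\to0$ and $\phi(a)<\infty$. Pass to a further subsequence along which $\phi_T(a)\to\phi(a)$. Let $i=i(T)$ be the index with $a\in[a_i,a_{i+1})$.

By Lemma 4.1 (i), $J'_{a_i}(u_i^T)\to0$. So $(u_i^T)$ is bounded by (D1), and then $(u_{i+1}^T)$ is bounded in $H^2(B_L)$. Along a subsequence, both converge in $X$ to the same limit $u$. This limit satisfies

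$$u=\Theta_au,\qquad c_-\le J_a(u)\le c_+,\qquad P_a(u)=\phi(a).$$

Thus $u$ is a non-zero critical point of $J_a$.

*Step 3: $u$ has exactly $k$ nodes.*

The map $(a,v)\mapsto\Theta_av$ is continuous from $[\alpha,\beta]\times L^p$ into $W^{2,p}$ for $2\le p<\infty$. Since $a<\beta$, for every fixed $j$ we have $i+j\le T$ when $T$ is large. By bootstrapping, there is $j=j(N)$ such that

$$u^T_{i+j}\to u\quad\text{in }C^1(\overline{B_L}).$$

Now $u(0)\ne0$, and all zeros of $u$ in $(0,L]$ are simple. So for large $T$ the functions $u$ and $u^T_{i+j}$ have the same number of sign changes. By (4.2) this number is $k$. ∎
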